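\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Born--Infeld ground states]{Ground states of the Born--Infeld problem under Berestycki--Lions conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider
\[
\div\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)+f(u)=0\quad\text{in }\R^N,\ N\ge2,
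\]
where $f$ is continuous and is restricted only by a one-sided condition at the origin. We prove that a ground state exists if and only if the primitive of $f$ is positive somewhere. The ground state energy equals the mountain pass level, and every ground state is radial, monotone and of one sign. Moreover, every solution has at least the ground state energy times the number of its nodal domains. Earlier results on ground states required $f\in\cC^1$ together with global monotonicity and superlinearity assumptions. They were obtained on a Poho\v{z}aev set, on which in our setting the energy may be unbounded below. We use instead a one-dimensional minimization problem and a contact argument for the Gauss map of the level sets.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about ground states of the equation
\begin{equation}\label{BI}
\div\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)+f(u)=0,\qquad x\in\R^N,\quad N\ge2 .
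\end{equation}
The operator in \eqref{BI} replaces the Laplacian in the electrostatics of Born and Infeld. It is also the mean curvature operator for spacelike graphs in Minkowski space. The energy of a function with $|\nabla u|\le1$ is
\[
I(u):=\int_{\R^N}\Big(1-\sqrt{1-|\nabla u|^2}-F(u)\Big)\,dx,\qquad F(s):=\int_0^sf(t)\,dt,
\]
and a \emph{ground state} is a solution of least energy among all nontrivial solutions.

For $\Delta u+f(u)=0$ the picture is classical. Ground states exist under almost necessary conditions \cite{BL,BrL}, their energy is the mountain pass level \cite{JT}, and they are radial and of one sign \cite{BJM}. These results rest on the homogeneity of the Dirichlet integral under dilations, which the Born--Infeld energy does not share.

Radial solutions of \eqref{BI} were constructed in \cite{BCD,Azz,MP}. Byeon, Ikoma, Malchiodi and Mari \cite{BIMM} obtained a positive radial mountain pass solution for $N\ge3$ and continuous $f$ with two-sided power bounds at the origin. They raised the question whether such a solution is a ground state \cite[Remark 2.5]{BIMM}, expected positivity of $F$ at some point to be necessary for existence, and postponed the case $N=2$.

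Ground states were found by Bieganowski, Ikoma and Mederski \cite[Theorems 1.2 and 1.6]{BIM} for two classes of $\cC^1$ nonlinearities. In the zero mass class it is required, among other things, that $f(s)s$ be nondecreasing in $|s|$ and that $F(s)+f(s)s/N$ increase to $\infty$ with $|s|$. In the positive mass class, $(f(s)+s)/|s|$ is strictly increasing and unbounded in both directions. For the second class and $N\ge3$, Mederski and Zeng \cite{MZ} proved that all ground states are radial. Luo \cite{Luo} proved uniqueness and nondegeneracy for the pure powers $|s|^{p-2}s$, $p>2^*:=2N/(N-2)$.

Our aim is to remove all of these structural assumptions.

\subsection{The Berestycki--Lions case}

We work on
\[
\cD:=\{u\in\cC_0(\R^N): u\text{ is $1$-Lipschitz},\ \nabla u\in L^2(\R^N),\ F(u)\in L^1(\R^N)\},
\]
with the topology given by $\|u\|:=\|u\|_\infty+\|\nabla u\|_2$. Here $\cC_0(\R^N)$ is the space of continuous functions vanishing at infinity. A \emph{solution} is a function $u\in\cD\cap\cC^1(\R^N)$ with $\|\nabla u\|_\infty<1$ which satisfies \eqref{BI} in the sense of distributions. The critical points considered in \cite{BIM} and the weak solutions considered in \cite{BIMM} are of this kind, see \cite[Lemma 2.3]{BIM} and \cite[Theorem 2.2]{BIMM}. The mountain pass level is
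\[
c_{MP}:=\inf_{\gamma\in\Gamma}\sup_{t\in[0,1]}I(\gamma(t)),\qquad
\Gamma:=\{\gamma\in\cC([0,1];\cD):\gamma(0)=0,\ I(\gamma(1))<0\}.
\]
Our assumptions are the following.
\begin{enumerate}[label=(f\arabic*)]
\item $f\in\cC(\R)$ and $f(0)=0$.
\item If $N\ge3$, then $\limsup_{s\to0}f(s)s/|s|^{2^*}\le0$. If $N=2$, then $F(s)<0$ for all small $s\ne0$.
\item $F(s_0)>0$ for some $s_0\in\R$.
\end{enumerate}

The ground state energy will be given by a formula. Let $\sigma:=|\Sp|$ and
\[
g(b):=\sqrt{b(b+2)}\quad(b\ge0),\qquad g(b):=0\quad(b<0).
\]
For a nondecreasing function $h$ on an interval $(\alpha,\beta)$, with almost everywhere derivative $h'$, put
\begin{equation}\label{J}
J(h;\alpha,\beta):=\frac{\sigma(N-1)^{N-1}}{N}\int_\alpha^\beta\frac{g\big(h(s)-F(s)\big)^N}{h'(s)^{N-1}}\,ds,
\end{equation}
where $0/0:=0$ and $x/0:=\infty$ for $x>0$. Let $\cA$ be the set of all nondecreasing functions $h:[0,M]\to(0,\infty)$ with $h(M)\le F(M)$, where $M>0$ depends on $h$. We write $J(h):=J(h;0,M)$ and define
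\[
c_+:=\inf_{h\in\cA}J(h)\in[0,\infty].
\]
Let $c_-$ be the same quantity for $F(-s)$ in place of $F(s)$, and let $c:=\min\{c_+,c_-\}$. Testing with affine functions shows that $c_+<\infty$ if and only if $F$ is positive somewhere in $(0,\infty)$.

\begin{Th}\label{th:1}
Let $N\ge2$ and assume {\rm(f1)} and {\rm(f2)}. Then \eqref{BI} has a nontrivial solution if and only if {\rm(f3)} holds. In this case:
\begin{enumerate}[label={\rm(\roman*)}]
\item $0<c=c_{MP}<\infty$;
\item a ground state exists, its energy is $c$, and the set of ground states is compact in $\cD$ up to translations;
\item every ground state is a classical solution of the form $\pm U(|x-z|)$, where $z\in\R^N$, $U\ge0$ is nonincreasing, and $U'<0$ wherever $0<U<U(0)$;
\item every ground state lies on a path of $\Gamma$ along which $I\le c$.
\end{enumerate}
\end{Th}

\begin{Rem}
(a) For $N\ge2$, both classes of \cite{BIM} satisfy (f1)--(f3), and so do the nonlinearities of \cite[Theorem 2.2]{BIMM}. The mountain pass levels of \cite{BIM} coincide with $c_{MP}$, see Remark~\ref{rem:spaces}.

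(b) For $N\ge3$, (f2) is the condition of \cite{BL} at the origin. It is sharp among powers, since for $f(s)=|s|^{p-2}s$ with $2\le p\le2^*$ there is no nontrivial solution \cite[Proposition 2.7]{BIMM}. For $N=2$ it is the condition of \cite{BrL}.

(c) If $f$ is locally Lipschitz, uniqueness for the radial equation gives $U>0$ and $U'<0$ on $(0,\infty)$.

(d) The theorem fails for $N=1$. There $(1-u'^2)^{-1/2}-1+F(u)\equiv0$ for every solution. Hence there is no nontrivial solution if $f$ is odd and locally Lipschitz and the first positive zero of $F$ is also a zero of $f$.
\end{Rem}

\subsection{Nodal solutions}

From now on we also allow the following weaker form of (f2).
\begin{enumerate}
\item[(f2$'$)] If $N\ge3$, then $\limsup_{s\to0}f(s)s/|s|^{2^*}<\infty$. If $N=2$, then (f2) holds.
\end{enumerate}

\begin{Th}\label{th:2}
Let $N\ge2$ and assume {\rm(f1)} and {\rm(f2$'$)}. Then $c_\pm>0$. If $u$ is a solution and $n_\pm$ is the number of connected components of $\{\pm u>0\}$, then, with $0\cdot\infty:=0$,
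\begin{equation}\label{nodal}
I(u)\ge n_+c_++n_-c_- .
\end{equation}
Equality holds if and only if the restriction of $u$ to each of these components, extended by zero, is a solution of energy $c_+$ or $c_-$ according to its sign. Each such restriction then has the form described in Theorem~\ref{th:1}{\rm(iii)}. If $f(s)s\ge-Cs^2$ near $0$ and $n_++n_-\ge2$, then \eqref{nodal} is strict.
\end{Th}

In particular, every sign-changing solution has energy at least $2c$, and more than $2c$ in the setting of \cite{BIM}. In \cite[Theorem 1.7]{BIM} this inequality was proved for odd $f$ within a class of functions that are antisymmetric under an exchange of variables.

\subsection{The critical case}

For $N\ge3$, let $S$ be the best constant in $S\|u\|_{2^*}^2\le\|\nabla u\|_2^2$, and set
\[
\ell:=\limsup_{s\to0}\frac{\max\{F(s),0\}}{|s|^{2^*}},\qquad c^*:=\frac1N\,S^{N/2}(2^*\ell)^{1-N/2}.
\]
We put $c^*:=\infty$ if $\ell=0$ or $N=2$. Thus $c^*>0$ under (f2$'$), and $c^*=\infty$ under (f2).

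\begin{Th}\label{th:3}
Assume {\rm(f1)}, {\rm(f2$'$)} and {\rm(f3)}. Then assertion {\rm(i)} of Theorem~\ref{th:1} holds. If $c_{MP}<c^*$, then {\rm(ii)--(iv)} hold as well.
\end{Th}

\begin{Rem}
Let $N\ge3$ and $f(s)=|s|^{2^*-2}s+\lambda|s|^{q-2}s$, so that $c^*=S^{N/2}/N$. Let $V$ be an Aubin--Talenti function with $\|\nabla V\|_2^2=\|V\|_{2^*}^{2^*}=S^{N/2}$, and let $V_\eps:=\eps^{(N-2)/2}V(\eps\,\cdot)$. For $t\ge0$ in a bounded set,
\[
I(tV_\eps)=S^{N/2}\Big(\frac{t^2}{2}-\frac{t^{2^*}}{2^*}\Big)+O(\eps^N)-\frac{\lambda t^q}{q}\|V\|_q^q\,\eps^{q(N-2)/2-N}.
\]
Hence a ground state exists for every $\lambda>0$ if $2^*<q<2\cdot2^*$. For $\lambda=0$ there is none, so the condition $c_{MP}<c^*$ cannot be dropped.
\end{Rem}

\subsection{Comments}

In \cite{BIM}, $I$ is minimized over the set
\[
\cM:=\Big\{u\ne0:\ I(u)=\frac1N\int_{\R^N}f(u)u\,dx\Big\}.
\]
This cannot work under (f1)--(f3). Suppose that $F>0$ on $(\alpha,\beta)\subset(0,\infty)$ and $F(\alpha)=F(\beta)=0$, as happens for $f(s)=-s+5s^3-4s^5$. Then $NF(s)+f(s)s=s^{1-N}(s^NF)'$ has opposite signs at two points $s_1<s_2$ of $(\alpha,\beta)$. So for each large $R$ there is $s\in[s_1,s_2]$ such that $u:=\min\{s,(R-|x|)_+\}\in\cM$. Since $I(u)=-F(s)|B_R|+O(R^{N-1})$, we get $\inf_\cM I=-\infty$.

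We replace $\cM$ by the problem \eqref{J}. For a decreasing radial solution, the relevant $h$ is the Hamiltonian $(1-|\nabla u|^2)^{-1/2}-1+F(u)$, regarded as a function of the height $u$. For the Laplacian, this change of unknown and the analogue of \eqref{J} are due to Espinosa \cite{Esp}. He introduced $-h$, under the name of tunneling potential, to compute the action of radial bounces in field theory; see also \cite{EJK}. Here we adapt the functional to \eqref{BI} and prove that it controls \emph{all} solutions and \emph{all} paths.

The main step is the lower bound for solutions. To a nodal domain and a direction $\theta$ we associate the maximum of $u$ over the half-spaces $\{x\cdot\theta\ge t\}$. This gives a competitor $h_\theta$ for \eqref{J}. The area formula for the Gauss map of the level sets then bounds the average of $J(h_\theta)$ by the energy. The use of a contact set, the area formula and the arithmetic--geometric mean inequality follows the Alexandrov--Bakelman--Pucci method, as in Cabr\'e's proof of the isoperimetric inequality \cite{Cab}. Radial symmetry comes from the equality case.

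Conditions on $f$ at the origin enter only through $F$, except in Lemma~\ref{lem:decay}. We do not know whether a bound on $F$ would suffice there.

Section~\ref{sec:pre} contains preliminaries. The lower bound for nodal domains is proved in Section~\ref{sec:lower}, and radial solutions are constructed in Section~\ref{sec:ex}. In Section~\ref{sec:mp} we compute $c_{MP}$ and prove the three theorems.

\section{Preliminaries}\label{sec:pre}

In the rest of the paper we assume (f1) and (f2$'$). We state the results for positive functions and $c_+$. Their counterparts for negative functions follow on replacing $f(s)$ by $-f(-s)$. We write $F^\pm:=\max\{\pm F,0\}$. If $N\ge3$, then $F^+(s)\le C|s|^{2^*}$ on bounded sets, and the Sobolev inequality holds for Lipschitz functions in $\cC_0(\R^N)$.

For $|p|<1$ let
\[
A(p):=1-\sqrt{1-p^2},\quad a(p):=\frac{p}{\sqrt{1-p^2}},\quad E(p):=\frac1{\sqrt{1-p^2}}-1,\quad k(p):=pa(p).
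\]
Then $k=A+E\ge p^2$, $E'=pa'$ and $a'\ge1$. Moreover,
\begin{equation}\label{gE}
g(E(p))=a(p),\qquad g'(E(p))=1/p\qquad(0<p<1).
\end{equation}
The Cauchy--Schwarz inequality gives $g(b)p+\sqrt{1-p^2}\le b+1$, that is,
\begin{equation}\label{young}
A(p)\ge g(b)p-b\qquad(0\le p\le1,\ b\ge0).
\end{equation}
We set
\[
K(u;\Omega):=\frac1N\int_\Omega k(|\nabla u|)\,dx,\qquad K(u):=K(u;\R^N).
\]

Let $u$ be a solution. Difference quotients give $u\in W^{2,2}_{\rm loc}$. In nondivergence form, \eqref{BI} is uniformly elliptic with continuous coefficients and bounded right-hand side, so $u\in W^{2,q}_{\rm loc}$ for all $q<\infty$. The tensor
\[
\frac{\nabla u\otimes\nabla u}{\sqrt{1-|\nabla u|^2}}-\big(A(|\nabla u|)-F(u)\big)\mathrm{Id}
\]
is integrable and divergence free. Testing it with $x\chi(x/R)$, where $\chi$ is a cut-off function, and letting $R\to\infty$, we obtain the Poho\v{z}aev identity (cf.\ \cite[Proposition 2.6]{BIMM})
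\begin{equation}\label{poh}
I(u)=K(u).
\end{equation}

\begin{Lem}\label{lem:decay}
If $N\ge3$, every solution satisfies $|u(x)|\le C|x|^{-(N-2)/2}$.
\end{Lem}

\begin{proof}
We use a standard doubling argument. Put $\zeta:=|u|^{2/(N-2)}$ and $\alpha:=(1-|\nabla u|^2)^{-1/2}$, so that $1\le\alpha\le C$. By Kato's inequality and (f2$'$), $-\div(\alpha\nabla|u|)\le C\zeta^2|u|$.

Suppose that $|x|\zeta(x)\ge4$. On the closed ball $\overline{B}(x,|x|/2)$, let $d$ be the distance to the boundary and let $y$ maximize $d\zeta$. Put $\rho:=1/\zeta(y)$. Since $d(y)\zeta(y)\ge2$, we have $\rho\le d(y)/2$, and hence $\zeta\le2/\rho$ in $B(y,\rho)$. The local maximum principle \cite[Theorem 8.17]{GT} yields
\[
\rho^{-N}=|u(y)|^{2^*}\le C\rho^{-N}\int_{\{|\xi|\ge|x|/2\}}|u|^{2^*}\,d\xi,
\]
with $C$ independent of $x$. This is impossible for large $|x|$.
\end{proof}

The competitors that we construct will not be defined, or will not be positive, at $s=0$. The next lemma turns them into elements of $\cA$. Let
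\[
W(s):=\begin{cases}F^-(s),&N=2,\\ F^-(s)+|s|^{2^*},&N\ge3,\end{cases}\qquad
\tau(\delta):=\Big(\int_0^\delta\sqrt{W(s)}\,ds\Big)^{N/(N-1)} .
\]
Then $\tau(\delta)>0$ for $\delta>0$, and $\tau(\delta)\ge\delta^{2^*}/C$ if $N\ge3$.

\begin{Lem}\label{lem:layer}
For every $\eps>0$ and every sufficiently large $T$ there is $\delta_0>0$ such that the following holds for $0<\delta<\delta_0$. We have $T\tau(\delta)>F(\delta)$, and every nondecreasing $h:[\delta,M]\to\R$ with $h(\delta)\ge T\tau(\delta)$ and $h(M)\le F(M)$ satisfies
\[
c_+\le J(h;\delta,M)+\eps .
\]
\end{Lem}

\begin{proof}
The first assertion follows from (f2$'$). Put $\eta:=T\tau(\delta)$, and take $\delta_0$ so small that $\eta\le1$ and $W\le1$ on $[0,\delta]$. Let $\phi:=g(\eta+W)$ and
\[
m:=\int_0^\delta\phi\,ds\le C\big(\delta\sqrt\eta+\tau(\delta)^{(N-1)/N}\big).
\]
Extend $h$ to $[0,\delta)$ by $h(s):=\frac\eta2\big(1+\frac1m\int_0^s\phi\big)$. Then $h\in\cA$ and $g(h-F)\le\phi$ on $[0,\delta)$. Therefore
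\[
J(h;0,\delta)\le Cm^N\eta^{1-N}\le C\big(\delta^N\eta^{1-N/2}+T^{1-N}\big).
\]
The term $\delta^N\eta^{1-N/2}$ equals $\delta^2$ if $N=2$, and is at most $CT^{1-N/2}$ if $N\ge3$.
\end{proof}

\section{The energy of a nodal domain}\label{sec:lower}

In this section $u$ is a solution and $\Omega$ is a connected component of $\{u>0\}$. We put $w:=u\mathbf 1_\Omega$ and $M:=\max w$. Note that $w\in\cC_0(\R^N)$ is Lipschitz with constant $\|\nabla u\|_\infty<1$. Our goal is the following result.

\begin{Prop}\label{prop:lower}
We have $K(u;\Omega)\ge c_+$. If equality holds, then $w$ is a solution and $w(x)=U(|x-z|)$, where $U$ is nonincreasing and $U'<0$ wherever $0<U<M$.
\end{Prop}

\subsection{Maxima over half-spaces}

For $\theta\in\Sp$, $t\in\R$ and $s\in(0,M]$ define
\[
v_\theta(t):=\max\{w(x):x\cdot\theta\ge t\},\qquad t_\theta(s):=\max\{t:v_\theta(t)\ge s\}.
\]
The function $v_\theta$ is nonincreasing and Lipschitz with constant $\|\nabla u\|_\infty$. It equals $M$ for $t\le t_\theta(M)$ and tends to $0$ as $t\to\infty$.

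\begin{Lem}\label{lem:mono}
The function $v=v_\theta$ is semiconvex on the interval $\{v>0\}$. If $v'$ denotes its left derivative, then $H_\theta:=E(v')+F(v)$ is nonincreasing and nonnegative on this interval.
\end{Lem}

\begin{proof}
Let $\phi\in\cC^2$ touch $v$ from above at a point $t_0$ with $v(t_0)>0$, and let $x_0\in\Omega$ realize the maximum defining $v(t_0)$. Since $x_0\cdot\theta\ge t_0$, for $x$ near $x_0$ we have
\[
u(x)\le v\big((x-x_0)\cdot\theta+t_0\big)\le\phi\big((x-x_0)\cdot\theta+t_0\big),
\]
with equality at $x_0$. By the weak comparison principle, a $\cC^1$ weak solution of \eqref{BI} is a viscosity solution. Hence
\begin{equation}\label{visc}
a'(\phi'(t_0))\phi''(t_0)+f(v(t_0))\ge0 .
\end{equation}
In particular $v''\ge-\max_{[0,M]}|f|$ in the viscosity sense, so $v$ is semiconvex. Thus $v'$ is locally of bounded variation, and the singular part of its derivative is nonnegative.

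Now $v'\le0$ and $E$ is decreasing on $(-1,0]$. By the chain rule in $BV$, the singular part of the derivative of $H_\theta$ is nonpositive. The absolutely continuous part is $v'\,(a'(v')v''+f(v))$, which is nonpositive by \eqref{visc}. So $H_\theta$ is nonincreasing. Finally $H_\theta\ge F(v)$, and $F(v)\to0$ at the right end of the interval.
\end{proof}

Define $h_\theta:=H_\theta\circ t_\theta$ on $(0,M]$. This function is nondecreasing and nonnegative, and $h_\theta(M)=F(M)$.

Call a level $s$ \emph{regular} for $\theta$ if $v_\theta'$ is differentiable and negative at $t=t_\theta(s)$. Since $v_\theta$ is Lipschitz, it maps null sets and the set $\{v_\theta'=0\}$ to null sets. So almost every $s\in(0,M)$ is regular. At a regular level, with $p=p_\theta(s):=-v_\theta'(t)$, we have
\begin{equation}\label{reg}
t_\theta'(s)=-1/p,\qquad g\big(h_\theta(s)-F(s)\big)=a(p),\qquad h_\theta'(s)=a'(p)v_\theta''(t)+f(s).
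\end{equation}

\begin{Lem}\label{lem:adm}
Let $0<M'\le M$ and $h_\theta(M'-)\le F(M')$. Then $J(h_\theta;0,M')\ge c_+$.
\end{Lem}

\begin{proof}
Write $h=h_\theta$. We may assume that $J(h;0,M')<\infty$. Since $h\ge0$, we have $g(h-F)\ge\sqrt{F^-}$.

If $N\ge3$, Lemma~\ref{lem:decay} gives $t_\theta(s)\le Cs^{-2/(N-2)}$. Hence, for small $\delta$,
\[
\int_{\delta/2}^\delta\frac{ds}{p_\theta}\le t_\theta(\delta/2)-t_\theta(M)\le C\delta^{-2/(N-2)} .
\]
By \eqref{reg} and the Cauchy--Schwarz inequality,
\[
\int_0^\delta g(h-F)\,ds\ge\int_{\delta/2}^\delta p_\theta\,ds\ge\frac1C\,\delta^{2+2/(N-2)}=\frac1C\,\delta^{1+2^*/2}.
\]

Thus, in every dimension, H\"older's inequality and $\int_0^\delta h'\le h(\delta)$ give
\[
\tau(\delta)\le C\Big(\int_0^\delta g(h-F)\,ds\Big)^{N/(N-1)}\le C\,J(h;0,\delta)^{1/(N-1)}\,h(\delta).
\]
So $h(\delta)/\tau(\delta)\to\infty$ as $\delta\to0$. We conclude by applying Lemma~\ref{lem:layer} to $h$ on $[\delta,M']$, with the value $h(M'-)$ at $M'$.
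\end{proof}

\subsection{The Gauss map of the level sets}

On the open set $G:=\{x\in\Omega:\nabla u(x)\ne0\}$ put
\[
\nu:=-\frac{\nabla u}{|\nabla u|},\qquad \Xi:=(\nu,u):G\to\Sp\times(0,M).
\]
The map $\Xi$ is continuous and belongs to $W^{1,q}_{\rm loc}$ with $q>N$. Such maps send null sets to null sets and satisfy the area formula \cite{MM}.

Outside a Borel null set $Z\subset G$, the map $\nabla u$ is differentiable with symmetric derivative, and \eqref{BI} holds pointwise. There, let $\kappa_1,\dots,\kappa_{N-1}$ be the eigenvalues of the form $-D^2u/|\nabla u|$ restricted to $\nu^\perp$, and let $\cK:=\prod_i\kappa_i$. The equation reads
\begin{equation}\label{geom}
a'(|\nabla u|)\,u_{\nu\nu}+f(u)=a(|\nabla u|)\sum_i\kappa_i .
\end{equation}
Since $du$ vanishes on $\nu^\perp$, the Jacobian of $\Xi$ is $|\nabla u|\,|\cK|$. Let $G_1:=\{x\in G\setminus Z:\kappa_i(x)>0\text{ for all }i\}$ and
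\[
K_\theta:=\frac\sigma N\int_0^M\sum_{x\in G_1\cap\,\Xi^{-1}(\theta,s)}\frac{a(|\nabla u(x)|)}{\cK(x)}\,ds .
\]
The area formula gives
\begin{equation}\label{area}
\frac1\sigma\int_{\Sp}K_\theta\,d\theta=K(u;G_1)\le K(u;\Omega).
\end{equation}

\begin{Lem}\label{lem:contact}
For almost every $\theta$ we have $J(h_\theta;0,M)\le K_\theta$.
\end{Lem}

\begin{proof}
The set $\Xi(Z\cup\{\cK=0\})$ is null. So, for almost every $\theta$, almost every $s$ is regular and $(\theta,s)$ lies outside this set. Fix such a pair, and let $t=t_\theta(s)$ and $p=p_\theta(s)$.

Let $x$ realize the maximum defining $v_\theta(t)$. Then $x\cdot\theta=t$, since otherwise $v_\theta$ would be constant to the right of $t$. The function $y\mapsto v_\theta(y\cdot\theta)$ touches $w$ from above at $x$. Hence $\nabla u(x)=-p\theta$ and $\Xi(x)=(\theta,s)$. It follows that $x\notin Z$, that $\cK(x)\ne0$, and that
\begin{equation}\label{hess}
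D^2u(x)\le v_\theta''(t)\,\theta\otimes\theta .
\end{equation}
Thus all $\kappa_i(x)$ are nonnegative, and so $x\in G_1$. By \eqref{reg}, \eqref{hess} and \eqref{geom},
\begin{equation}\label{amgm}
h_\theta'(s)\ge a(p)\sum_i\kappa_i(x)\ge(N-1)\,a(p)\,\cK(x)^{1/(N-1)} .
\end{equation}
Since $g(h_\theta(s)-F(s))=a(p)$, this gives
\[
(N-1)^{N-1}\frac{g(h_\theta(s)-F(s))^N}{h_\theta'(s)^{N-1}}\le\frac{a(|\nabla u(x)|)}{\cK(x)} ,
\]
and we integrate in $s$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

Lemmas~\ref{lem:adm} and~\ref{lem:contact} give $c_+\le J(h_\theta;0,M)\le K_\theta$ for almost every $\theta$. So the inequality follows from \eqref{area}.

Assume now that $K(u;\Omega)=c_+$. Then $|G\setminus G_1|=0$, and $J(h_\theta;0,M)=K_\theta=c_+$ for almost every $\theta$.

\emph{Step 1: consequences of equality.} For almost every $\theta$ and almost every $s$, the set $G_1\cap\Xi^{-1}(\theta,s)$ consists only of the point $x$ found in Lemma~\ref{lem:contact}, and both inequalities in \eqref{amgm} are equalities. So the $\kappa_i(x)$ are all equal. Also, the nonnegative matrix $v_\theta''(t)\,\theta\otimes\theta-D^2u(x)$ has vanishing $\theta\theta$ entry, and therefore annihilates $\theta$.

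The Jacobian of $\Xi$ is positive on $G_1$. By the area formula, the following therefore hold for almost every $x\in G$:
\begin{equation}\label{rigid}
u(x)=v_{\nu(x)}\big(x\cdot\nu(x)\big),\qquad \kappa_1=\dots=\kappa_{N-1}=:\kappa>0,\qquad \nabla|\nabla u|\text{ is parallel to }\nu .
\end{equation}
By continuity, the first identity holds for all $x\in G$.

\emph{Step 2: $u$ is locally radial in $G$.} Near $x_0\in G$ choose $\cC^1$ coordinates in a box, with $u$ as the last coordinate. By \eqref{rigid}, $|\nabla u|=P(u)$ in the box, for a positive function $P\in W^{1,q}$. Then $u_{\nu\nu}=P(u)P'(u)$, and \eqref{geom} shows that $\kappa$ is a function of $u$ as well. So, for almost every $s$, the tangential derivative of $x-\nu/\kappa(s)$ vanishes on the slice $\{u=s\}$. Hence this slice lies on a sphere, and $\nu$ is the outer normal.

Fix such a level $s_1>u(x_0)$ close to $u(x_0)$, and let $z$ be the centre of the sphere. The function $d:=\int_u^{s_1}ds/P(s)$ satisfies $\nabla d=\nu$, so $|\nabla d|=1$ and the integral curves of $\nu$ are segments. Every $x$ near $x_0$ is reached from the slice $\{u=s_1\}$ along such a segment. Therefore $|x-z|=1/\kappa(s_1)+d(x)$, and $u$ is a decreasing function of $|x-z|$ near $x_0$.

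\emph{Step 3: $G$ is an annulus.} The centre $z$ is locally constant, so it is constant on each component $G'$ of $G$. On a sphere centred at $z$, the functions $u$ and $|\nabla u|$ are locally constant within $G'$. Hence the trace of $G'$ on this sphere is both open and closed. Thus
\[
G'=\{r_1<|x-z|<r_2\},\qquad 0\le r_1<r_2\le\infty,
\]
and $u=U(|x-z|)$ in $G'$ with $U'<0$. The points with $|x-z|=r_1$ lie in $\Omega\setminus G$, so $U'(r_1)=0$. By \eqref{rigid},
\begin{equation}\label{vU}
v_\theta(z\cdot\theta+r)=U(r)\qquad\text{for all }\theta\in\Sp,\ r\in(r_1,r_2).
\end{equation}

With $M':=U(r_1)$ we get $h_\theta(M'-)=F(M')$, so $J(h_\theta;0,M')\ge c_+$ by Lemma~\ref{lem:adm}. For almost every $\theta$, the integrand of $J(h_\theta;0,M)=c_+$ is positive almost everywhere. Hence $M'=M$.

Consequently any two components of $G$, with centres $z$ and $\tilde z$, contain spheres of radii $r$ and $\tilde r$ on which $u$ takes a common value $s$. By \eqref{vU}, $z\cdot\theta+r=t_\theta(s)=\tilde z\cdot\theta+\tilde r$ for all $\theta$. So the spheres coincide, and $G=G'$. Since $\nabla w=0$ almost everywhere outside $G$, we have $w=M$ for $|x-z|\le r_1$ and $w=0$ for $|x-z|\ge r_2$.

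\emph{Step 4: $w$ is a solution.} Only the case $r_2<\infty$ needs proof. Take $\theta$ with $J(h_\theta;0,M)=c_+$. If $\beta:=h_\theta(0+)>0$, then $h_\theta-\beta/2$ defines an element of $\cA$ with $J<c_+$, which is impossible. So $\beta=0$, and \eqref{vU} gives $U'(r_2-)=0$. Thus $w\in\cC^1(\R^N)$. Since $f(0)=0$, it solves \eqref{BI} in $\R^N$. \qed

\section{Existence of radial solutions}\label{sec:ex}

\subsection{Radial profiles}

We identify a function $U$ on $[0,R)$ with the radial function $U(|x|)$, extended by zero outside $B_R$. A \emph{profile} is a positive nonincreasing function $U\in\cC^1([0,R))$, where $0<R\le\infty$, such that $|U'|<1$, $U(R-)=0$, $K(U)<\infty$ and
\begin{equation}\label{ode}
r^{N-1}a(|U'(r)|)=\int_0^rf(U(t))\,t^{N-1}\,dt\qquad(0\le r<R).
\end{equation}
A profile is of class $\cC^2$, and $H:=E(U')+F(U)$ satisfies $H'=-(N-1)k(U')/r$. Hence
\begin{equation}\label{ham}
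H(t)=\eta(U)+(N-1)\int_t^R\frac{k(U'(r))}{r}\,dr,\qquad \eta(U):=\lim_{r\to R}E(U'(r))\ge0,
\end{equation}
and $\eta(U)=0$ if $R=\infty$. In particular,
\[
0\le H\le H(0)=F(U(0)),\qquad F(U(0))>0,\qquad \sup|U'|<1 .
\]
Integrating \eqref{ham} over $B_R$ shows that $H$, and hence $F(U)$, is integrable there, and that
\begin{equation}\label{pohR}
\int_{\R^N}F(U)\,dx\ge\int_{\R^N}\Big(\frac{N-1}{N}k(|\nabla U|)-E(|\nabla U|)\Big)\,dx .
\end{equation}
It follows that a profile with $\eta(U)=0$ is a solution. Conversely, the function $U$ in Proposition~\ref{prop:lower}, restricted to $\{U>0\}$, is a profile with $\eta(U)=0$.

\begin{Lem}\label{lem:apriori}
Let $U\in\cC_0(\R^N)$ be radial, nonincreasing and $1$-Lipschitz. Assume that $K(U)\le K_0$ and that $E(U')+F(U)\ge0$ almost everywhere. Then for each $\delta>0$ there is $C=C(\delta,K_0)$ such that $U\le\delta$ outside $B_C$. In particular $U(0)\le\delta+C$.
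\end{Lem}

\begin{proof}
For $N\ge3$ this follows from $\|\nabla U\|_2^2\le NK_0$ and the Sobolev inequality. For $N=2$, \eqref{gE} gives $k(U')\ge\sqrt{F^-(U)}\,|U'|$. So if $U(r)>\delta$, then $K_0\ge\pi r\int_0^\delta\sqrt{F^-}\,ds$, and the last integral is positive.
\end{proof}

\begin{Lem}\label{lem:compact}
Let $U_n$ be profiles with $\eta(U_n)\to0$ and $K(U_n)\to m<c^*$. Then a subsequence converges uniformly to a profile $U$ with $\eta(U)=0$ and $K(U)\le m$. If $K(U)=m$, then $\|U_n-U\|\to0$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:apriori}, a subsequence converges uniformly to some $U\in\cC_0(\R^N)$. Since $E(U_n')\le F(U_n(0))-F(U_n)$, the derivatives $|U_n'|$ stay uniformly away from $1$.

We claim that $U\ne0$. For $N=2$ this follows from $F(U_n(0))>0$ and (f2$'$). Let $N\ge3$ and suppose that $U_n(0)\to0$. Then $\|\nabla U_n\|_\infty\to0$, and \eqref{pohR} gives
\[
\Big(\frac1{2^*}-o(1)\Big)\|\nabla U_n\|_2^2\le(\ell+o(1))\|U_n\|_{2^*}^{2^*}\le(\ell+o(1))S^{-2^*/2}\|\nabla U_n\|_2^{2^*}.
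\]
Hence $Nm\ge\liminf\|\nabla U_n\|_2^2\ge Nc^*$, a contradiction.

Let $[0,R)=\{U>0\}$. By \eqref{ode}, $U_n'\to U'$ locally uniformly in $[0,R)$. So $U$ is a profile, and $K(U)\le m$ by Fatou's lemma. For $0<t<R$ and large $n$, \eqref{ham} and $k(U_n')\le C|U_n'|$ give
\[
E(U_n'(t))+F(U_n(t))\le\eta(U_n)+CU_n(t)/t .
\]
Letting $n\to\infty$ and then $t\to R$, we get $\eta(U)=0$.

If $K(U)=m$, Scheff\'e's lemma gives $k(|\nabla U_n|)\to k(|\nabla U|)$ in $L^1(B_R)$ and $K(U_n;\R^N\setminus B_R)\to0$. Since $p^2\le k(p)$, it follows that $\nabla U_n\to\nabla U$ in $L^2$.
\end{proof}

\subsection{Minimization of $J$}

\begin{Prop}\label{prop:min}
If $c_+<\infty$, there are compactly supported profiles $U_n$ with $\eta(U_n)\to0$ and $K(U_n)\to c_+$.
\end{Prop}

\begin{proof}
For $\eta,L>0$, let $c(\eta,L)$ be the infimum of $J$ over those $h\in\cA$ for which $h(0)\ge\eta$ and $M\le L$. Then $c(\eta,L)\to c_+$ as $\eta\to0$ and $L\to\infty$. Fix $\eta$ small and $L$ large, so that $c(\eta,L)\le c_++1$. We shall find a compactly supported profile $U$ with $\eta(U)=\eta$ and $K(U)=c(\eta,L)$.

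\emph{Step 1: existence of a minimizer.} Let $h_n:[0,M_n]\to[\eta,F(M_n)]$ be a minimizing sequence. Along a subsequence, $M_n\to M\in(0,L]$ and, by Helly's theorem, $h_n\to h$ pointwise on $[0,M)$. With $h(M):=F(M)$, the function $h$ is admissible.

For an interval $[\alpha,\beta]\subset[0,M)$ and large $n$, H\"older's inequality gives
\[
\int_\alpha^\beta\frac{g(h_n-F)^N}{(h_n')^{N-1}}\,ds\ge\frac{\big(\int_\alpha^\beta g(h_n-F)\,ds\big)^N}{(h_n(\beta)-h_n(\alpha))^{N-1}} .
\]
Sum this over a partition of $[0,M_1]$, $M_1<M$, into equal intervals. Let $n\to\infty$, and then let the mesh tend to zero. Lebesgue's differentiation theorem and Fatou's lemma yield $J(h;0,M_1)\le\liminf J(h_n)$. So $h$ is a minimizer.

Replace $h$ by $\eta+\int_0^sh'\le h$, and stop this function at the first point where it meets $F$. This does not increase $J$. We may therefore assume that $h$ is absolutely continuous and that
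\[
h(0)=\eta,\qquad h>F\text{ on }[0,M),\qquad h(M)=F(M).
\]
Since $J(h)<\infty$, we have $h'>0$ almost everywhere.

\emph{Step 2: the Euler--Lagrange equation.} Put
\begin{equation}\label{rdef}
r:=\frac{(N-1)\,g(h-F)}{h'},\qquad\text{so that}\qquad J(h)=\frac\sigma N\int_0^Mg(h-F)\,r^{N-1}\,ds .
\end{equation}
Fix $M_1<M$. Let $\psi$ be bounded and supported in $[0,M_1]$, with $\int\psi h'=0$, and let $\phi(s):=\int_0^s\psi h'$. The function $h+\eps\phi$ is admissible for small $|\eps|$. Since $h-F$ has a positive lower bound on $[0,M_1]$, we may differentiate under the integral sign, which gives
\[
\int_0^{M_1}\big(Nr^{N-1}g'(h-F)\,\phi-r^N\psi h'\big)\,ds=0 .
\]
By Fubini's theorem and the arbitrariness of $\psi$, the function $r(s)^N-\int_s^{M_1}Nr^{N-1}g'(h-F)$ is almost everywhere constant on $[0,M_1]$. Hence $r$ has a continuous nonincreasing representative on $[0,M)$, which is positive because $r>0$ almost everywhere. It follows that $r,h\in\cC^1([0,M))$ and, by \eqref{gE},
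\[
r'=-g'(h-F)=-1/p,\qquad\text{where }p\in(0,1)\text{ is defined by }E(p)=h-F .
\]

Let $R:=r(0)$ and $r_0:=r(M-)\ge0$. Let $U$ be the inverse of $r$ on $(r_0,R]$, and let $U:=M$ on $[0,r_0]$. Since $p\to0$ as $s\to M$, we have $U\in\cC^1([0,R])$. Moreover,
\[
E(U')+F(U)=h(U),\qquad E(U'(R))=\eta,\qquad K(U)=J(h).
\]
From \eqref{rdef} and $r'=-g'(h-F)$ we compute
\[
\frac{d}{ds}\big(r^{N-1}g(h-F)\big)=f(s)\,r^{N-1}r' .
\]
This is the differentiated form of \eqref{ode} on $(r_0,R)$. Thus $U$ is a profile, provided that $r_0=0$ or $f(M)=0$.

\emph{Step 3: the free end.} Lemma~\ref{lem:apriori} bounds $M=U(0)$ independently of $\eta$ and $L$. So $M<L$ if $L$ is large. Since $F<h\le F(M)$ on $[0,M)$, we have $f(M)\ge0$.

Suppose that $r_0>0$ and $f(M)>0$. By \eqref{rdef}, $h'(s)\to0$ as $s\to M$, so $(h-F)(M-t)=f(M)t+o(t)$. Therefore $J(h;M-\eps,M)\ge\eps^{3/2}/C$ for small $\eps$. Replace $h$ on $[M-\eps,M+\eps]$ by the affine function joining $h(M-\eps)$ to $F(M+\eps)$. Its slope is at least $f(M)/4$, and it exceeds $F$ by at most $C\eps$. So its contribution to $J$ is $O(\eps^{1+N/2})=o(\eps^{3/2})$. This contradicts the minimality of $h$.
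\end{proof}

\begin{Prop}\label{prop:attain}
We have $c_+>0$. If $c_+<c^*$, there is a nonnegative solution $U\ne0$ with $I(U)=c_+$.
\end{Prop}

\begin{proof}
Since $c^*>0$, we may assume that $c_+<c^*$. Proposition~\ref{prop:min} and Lemma~\ref{lem:compact} give a nonnegative solution $U\ne0$ with $0<K(U)\le c_+$. By \eqref{poh} and Proposition~\ref{prop:lower}, $I(U)=K(U)=c_+$.
\end{proof}

\section{The ground state level}\label{sec:mp}

\subsection{Optimal paths}

We move a profile in the radial direction, instead of dilating it.

\begin{Lem}\label{lem:path}
Let $U$ be a profile, and let $U_\rho(x):=U((|x|-\rho)_+)$ for $\rho\in\R$. Then $\rho\mapsto U_\rho$ is a continuous curve in $\cD$, and $I(U_\rho)\le K(U)$. Moreover, $\|U_\rho\|\to0$ as $\rho\to-\infty$, and $I(U_\rho)\to-\infty$ as $\rho\to\infty$.
\end{Lem}

\begin{proof}
We have
\[
\|\nabla U_\rho\|_2^2=\sigma\int_0^R(r+\rho)_+^{N-1}U'(r)^2\,dr,
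\]
which is continuous in $\rho$ and tends to $0$ as $\rho\to-\infty$. Since $\nabla U_\rho(x)$ is continuous in $\rho$ at each given $\rho$ for almost every $x$, the assertions about $\|\cdot\|$ follow.

Extend $U$ and $H$ as constants to $t<0$. Then $A(U')-F(U)=k(U')-H$ on $(-\infty,R)$, and both terms are integrable against $(t+\rho)_+^{N-1}\,dt$. So $U_\rho\in\cD$. By \eqref{ham} and Fubini's theorem,
\begin{align*}
I(U_\rho)&=\sigma\int_{-\infty}^R(t+\rho)_+^{N-1}\big(k(U')-H\big)\,dt\\
&\le\sigma\int_0^Rk(U')\Big((r+\rho)_+^{N-1}-\frac{N-1}{N}\,\frac{(r+\rho)_+^N}{r}\Big)\,dr .
\end{align*}
By Young's inequality the bracket is at most $r^{N-1}/N$, so $I(U_\rho)\le K(U)$. Finally, $I(U_\rho)=-F(U(0))|B_\rho|+O(\rho^{N-1})$ as $\rho\to\infty$, and $F(U(0))>0$.
\end{proof}

\subsection{A lower bound for arbitrary paths}

For $u\in\cD$ and $s>0$, let $r_u(s)$ be the radius of a ball of volume $|\{u>s\}|$. The coarea formula and the isoperimetric inequality give, for every Borel function $\phi\ge0$,
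\begin{equation}\label{iso}
\int_{\{u>0\}}\phi(u)|\nabla u|\,dx\ge\sigma\int_0^\infty\phi(s)\,r_u(s)^{N-1}\,ds .
\end{equation}

\begin{Lem}\label{lem:mp}
We have $c_{MP}\ge c$.
\end{Lem}

\begin{proof}
Let $\gamma\in\Gamma$ with $m:=\sup_tI(\gamma(t))<\infty$. Fix $L>1+\max_t\|\gamma(t)\|_\infty$ and $0<\eps<-I(\gamma(1))$. Take $T$ and $\delta_0<1$ as in Lemma~\ref{lem:layer}, valid for both $F(s)$ and $F(-s)$. Let $\tau_+$ and $\tau_-$ be the two corresponding functions $\tau$.

\emph{Step 1: small values.} The integrals $\int F^+(\gamma(t))\,dx$ are bounded. For $N\ge3$ this follows from the Sobolev inequality. For $N=2$ it holds because $F^+$ vanishes near $0$ and $\gamma([0,1])$ is compact in $\cC_0(\R^2)$. Since $m<\infty$, the integrals $\int W(\gamma(t))\,dx$ are bounded as well.

Dini's theorem, applied with a continuous cut-off in the variable $u$, shows that
\[
\omega(\delta):=\sup_t\int_{\{|\gamma(t)|<\delta\}}|\nabla\gamma(t)|^2\,dx\to0\qquad\text{as }\delta\to0 .
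\]
For $u=\gamma(t)$, \eqref{iso} with $\phi=\sqrt W\,\mathbf 1_{(0,\delta)}$ and the Cauchy--Schwarz inequality give
\[
r_u(\delta)^{N-1}\,\tau_+(\delta)^{(N-1)/N}\le C\omega(\delta)^{1/2}.
\]
The same holds for $-u$ and $\tau_-$. Also, $\int_{\{|u|\le\delta\}}F^+(u)\,dx$ vanishes for small $\delta$ if $N=2$. If $N\ge3$ it is at most $C\omega(\delta)^{2^*/2}$, by the Sobolev inequality for $\min\{|u|,\delta\}$. Hence we can fix $\delta<\delta_0$ such that, with $\eta_\pm:=T\tau_\pm(\delta)$,
\begin{equation}\label{err}
\eta_+|\{u>\delta\}|+\eta_-|\{u<-\delta\}|+\int_{\{|u|\le\delta\}}F^+(u)\,dx<\eps\qquad\text{for all }u\in\gamma([0,1]).
\end{equation}

\emph{Step 2: an auxiliary equation.} For $\lambda>0$ and $u\in\gamma([0,1])$ consider the problem
\begin{equation}\label{aux}
h'=\frac{(N-1)\,g(h-F)}{\max\{r_u,\lambda\}},\qquad h(\delta)=\eta_+>F(\delta).
\end{equation}
Let $\mathcal G$ be the set of $t\in[0,1]$ with the following two properties. First, \eqref{aux} with $u=\gamma(t)$ has an absolutely continuous solution with $h>F$ on $[\delta,L]$. Second, the same is true for $-\gamma(t)$, $F(-s)$ and $\eta_-$.

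We have $0\in\mathcal G$ for all small $\lambda$. Indeed, $r_0\equiv0$, and $h-F$ is increasing as soon as $(N-1)g(\eta_+-F(\delta))>\lambda\max_{[0,L]}|f|$; the negative side is identical.

If $u_n\to u$ uniformly, then $r_{u_n}\to r_u$ boundedly and almost everywhere on $[\delta,L]$. Since $g$ is locally Lipschitz on $(0,\infty)$, the set $\mathcal G$ is relatively open.

Let $t\in\mathcal G$ and $u=\gamma(t)$. Apply \eqref{young} with $b=h(u)-F(u)$, and then \eqref{iso}, the layer cake formula and \eqref{aux}. This gives
\begin{align*}
\int_{\{u>\delta\}}\big(A(|\nabla u|)-F(u)\big)\,dx
&\ge\int_{\{u>\delta\}}\big(g(h(u)-F(u))\,|\nabla u|-h(u)\big)\,dx\\
&\ge\sigma\int_\delta^L\Big(g(h-F)\,r_u^{N-1}-\frac1Nh'r_u^N\Big)\,ds-\eta_+|\{u>\delta\}|\\
&\ge\frac\sigma N\int_\delta^Lg(h-F)\,r_u^{N-1}\,ds-\eta_+|\{u>\delta\}| .
\end{align*}
Adding the same estimate for $-u$, and using \eqref{err}, we obtain
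\begin{equation}\label{well}
I(u)\ge\frac\sigma N\int_\delta^Lg(h-F)\,r_u^{N-1}\,ds-\eps ,
\end{equation}
and likewise with the integral belonging to $-u$. In particular $I(u)\ge-\eps$, so $1\notin\mathcal G$.

\emph{Step 3: the exit time.} Let $t^*>0$ be the first point outside $\mathcal G$, and put $u:=\gamma(t^*)$. Without loss of generality the first of the two properties fails at $t^*$. Take $t_n\uparrow t^*$. Since $g$ grows linearly, the corresponding solutions $h_n$ of \eqref{aux} are uniformly Lipschitz. A subsequence converges uniformly to a solution $h\ge F$ of \eqref{aux} for $u$. By the choice of $t^*$, we have $h(M)=F(M)$ for some $M\in(\delta,L]$.

On $[\delta,M]$ we have $h\le F(M)$, so $g(h-F)$ is bounded there independently of $\lambda$. Passing to the limit in \eqref{well} and using Lemma~\ref{lem:layer}, we find
\begin{align*}
c_+-\eps\le J(h;\delta,M)&=\frac\sigma N\int_\delta^Mg(h-F)\max\{r_u,\lambda\}^{N-1}\,ds\\
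&\le m+\eps+C\lambda^{N-1}.
\end{align*}
Thus $c\le m+2\eps+C\lambda^{N-1}$. Let $\lambda\to0$ and then $\eps\to0$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{th:2}]
We have $c_\pm>0$ by Proposition~\ref{prop:attain}. By \eqref{poh}, $I(u)$ is the sum of $K(u;\Omega)$ over all components $\Omega$ of $\{u>0\}$ and of $\{u<0\}$. So \eqref{nodal} and the description of the equality case follow from Proposition~\ref{prop:lower}. The radial solutions that appear are classical by \eqref{ode}.

If $f(s)s\ge-Cs^2$ near $0$, then by the strong maximum principle a nontrivial solution of one sign has no zeros. So equality is impossible when $n_++n_-\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
By (f3) and Proposition~\ref{prop:attain}, $0<c<\infty$. Proposition~\ref{prop:min} and Lemma~\ref{lem:path}, after a reparametrization of the curves, give $c_{MP}\le c$. Lemma~\ref{lem:mp} gives the reverse inequality. This proves (i).

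Assume that $c<c^*$. By Proposition~\ref{prop:attain} there is a nontrivial solution of energy $c$, and by Theorem~\ref{th:2} no nontrivial solution has smaller energy. Hence the ground states are exactly the solutions of energy $c$.

By Theorem~\ref{th:2}, a ground state has a single nodal domain and realizes equality in \eqref{nodal}. This gives (iii). Up to sign and translation, a ground state is therefore a profile with $\eta(U)=0$ and $K(U)=c$, and (iv) follows from Lemma~\ref{lem:path}.

Finally, by Lemma~\ref{lem:compact}, any sequence of such profiles has a subsequence converging uniformly to a nontrivial solution $U$ with $K(U)\le c$. Then $K(U)=c$, so the convergence holds in $\cD$. This completes the proof of (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
If a nontrivial solution exists, then $c<\infty$ by Theorem~\ref{th:2}, and so (f3) holds. The remaining assertions follow from Theorem~\ref{th:3}, because $c^*=\infty$ under (f2).
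\end{proof}

\begin{Rem}\label{rem:spaces}
The paths used to prove $c_{MP}\le c$ come from compactly supported profiles. They are continuous in $W^{1,q}(\R^N)$ for every $q<\infty$. On the other hand, Lemma~\ref{lem:mp} uses only continuity with respect to $\|\cdot\|$. Hence the mountain pass level is the same in every intermediate space, in particular in the spaces $X_0$ and $X_1$ of \cite{BIM}.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Azz} A. Azzollini, \emph{Ground state solution for a problem with mean curvature operator in Minkowski space}, J. Funct. Anal. \textbf{266} (2014), 2086--2095.

\bibitem{BL} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations, I. Existence of a ground state}, Arch. Rational Mech. Anal. \textbf{82} (1983), 313--345.

\bibitem{BIM} B. Bieganowski, N. Ikoma, J. Mederski, \emph{Ground state solutions to the nonlinear Born--Infeld problem}, arXiv:2512.19566.

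\bibitem{BCD} D. Bonheure, C. De Coster, A. Derlet, \emph{Infinitely many radial solutions of a mean curvature equation in Lorentz--Minkowski space}, Rend. Istit. Mat. Univ. Trieste \textbf{44} (2012), 259--284.

\bibitem{BrL} H. Brezis, E. H. Lieb, \emph{Minimum action solutions of some vector field equations}, Comm. Math. Phys. \textbf{96} (1984), 97--113.

\bibitem{BIMM} J. Byeon, N. Ikoma, A. Malchiodi, L. Mari, \emph{Compactness via monotonicity in nonsmooth critical point theory, with application to Born--Infeld type equations}, arXiv:2406.14853.

\bibitem{BJM} J. Byeon, L. Jeanjean, M. Mari\c{s}, \emph{Symmetry and monotonicity of least energy solutions}, Calc. Var. Partial Differential Equations \textbf{36} (2009), 481--492.

\bibitem{Cab} X. Cabr\'e, \emph{Elliptic PDE's in probability and geometry: symmetry and regularity of solutions}, Discrete Contin. Dyn. Syst. \textbf{20} (2008), 425--457.

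\bibitem{Esp} J. R. Espinosa, \emph{A fresh look at the calculation of tunneling actions}, J. Cosmol. Astropart. Phys. \textbf{07} (2018), 036; arXiv:1805.03680.

\bibitem{EJK} J. R. Espinosa, R. Jinno, T. Konstandin, \emph{Tunneling potential actions from canonical transformations}, arXiv:2209.03293.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{JT} L. Jeanjean, K. Tanaka, \emph{A remark on least energy solutions in $\R^N$}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2399--2408.

\bibitem{Luo} H. Luo, \emph{Uniqueness and nondegeneracy of positive finite-energy solutions to the pure-power Born--Infeld equation}, arXiv:2611.13735.

\bibitem{MM} M. Marcus, V. J. Mizel, \emph{Transformations by functions in Sobolev spaces and lower semicontinuity for parametric variational problems}, Bull. Amer. Math. Soc. \textbf{79} (1973), 790--795.

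\bibitem{MP} J. Mederski, A. Pomponio, \emph{Born--Infeld problem with general nonlinearity}, arXiv:2109.10155.

\bibitem{MZ} J. Mederski, X. Zeng, \emph{Normalized ground state solutions to the nonlinear Born--Infeld problem}, arXiv:2611.18361.

\end{thebibliography}

\end{document}
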